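\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[english]{babel}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1:} }{\hfill$\square$\par\medskip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{\textbf{A short proof of the phase transition for the heights of a fragmentation tree}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Summary.} Throw $n$ balls into the nested boxes of a multiplicative cascade, and let $H_{n,j}$ be the first generation in which no box holds $j$ of them. Joseph proved that $H_{n,j}\sim C_j\ln n$ almost surely, where $C_j$ stops depending on $j$ beyond a critical value. He also bounded the error by $O(\ln\ln n)$, under a moment assumption in one of the two phases. We give a short proof which treats both phases together, uses no limit theorem for branching random walks, and does not need the moment assumption.

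\medskip
\noindent\textbf{A.M.S. Classification.} 60 F 15, 60 J 80.

\section{Introduction}

In an occupancy scheme, balls are dropped independently into countably many boxes, and one asks how they are spread out. This note concerns a nested scheme in a random environment, introduced by Bertoin \cite{bertoin} in order to study fragmentations.

Let $\mathcal U:=\bigcup_{k\geq0}\mathbb N^k$ be the tree of finite words on $\mathbb N=\{1,2,\dots\}$, with root $\varnothing$. The length $|u|$ of a word $u$ is called its generation. Let $\rho=(\rho_1,\rho_2,\dots)$ be a random probability measure on $\mathbb N$, and attach an independent copy $\rho(u)$ of it to each $u\in\mathcal U$. Define masses by $p_\varnothing:=1$ and $p_{ui}:=p_u\rho_i(u)$, and call $u$ a \emph{box} if $p_u>0$. Given the masses, infinitely many balls travel down the tree independently. Each starts at the root and moves from $u$ to $ui$ with probability $\rho_i(u)$. A box contains the balls which pass through it.

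For an integer $j\geq2$, the \emph{height} $H_{n,j}$ is the first generation in which every box contains fewer than $j$ of the first $n$ balls. It is a shattering time of a fragmentation chain, and also the height of a split tree which stores all its items in the leaves. Joseph \cite{joseph}, completing a result of Bertoin \cite[Proposition~2]{bertoin}, proved that
$$
H_{n,j}\sim C_j\ln n\quad\textrm{a.s.},
$$
where $C_j$ decreases until $j$ reaches a critical parameter $\theta^*$ and is constant from then on.

The difficulty lies in the lower bound, for which \cite{joseph} has two separate arguments. For $j<\theta^*$, it counts the boxes of a suitable size by means of Biggins' local limit theorem for branching random walks \cite{biggins}. For $j\geq\theta^*$, it follows the largest box, and the error term $O(\ln\ln n)$ comes from the results of Hu and Shi \cite{hushi} or McDiarmid \cite{mcdiarmid} on minimal positions. A\"{\i}d\'ekon and Shi \cite{aidekonshi} and Mallein \cite{mallein} have since given simpler treatments of the minimal position, based on truncated second moments and ballot estimates. As for the occupancy scheme itself, Businger \cite{businger} studied heights in a Markovian environment, and Iksanov and Mallein \cite{iksanovmallein} studied occupancy counts in late generations. In continuous time, limit laws for the heights were recently found by Chorbadzhiyska, Minchev and Savov \cite{cms} for beta-splitting trees and by Ma \cite{ma} for homogeneous fragmentations. These limit laws rest on martingale limits and, above $\theta^*$, on the structure of the extremal fragments.

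We shall instead work directly with the distribution function of the height. After Poissonization it satisfies a recursion, and a union bound in this recursion gives the upper bound on $H_{n,j}$. Our main observation is that, because mass is conserved, this upper bound also shows that the union bound is sharp up to an explicit deterministic factor. The lower bound then reduces to one crude estimate for an ordinary random walk. We need neither the largest box, nor Biggins' theorems, nor a second moment computation over pairs of boxes. Besides the law of large numbers and the Borel--Cantelli lemma, we quote only the Berry--Esseen inequality and the $L^2$ convergence of a normalized Galton--Watson process.

The individual tools are known. The associated random walk and the change of variables in Lemma~\ref{lemkey} are those used by Durrett and Liggett \cite{dl} for the smoothing transformation. Bounding a nonlinear evolution from below by its linearization, killed at a barrier, is a familiar method for the Fisher--KPP equation; see Hamel \emph{et al.}\ \cite{hnrr}. Cyclic shifts of a random walk are classical \cite{spitzer}. Their use for branching random walks, and the amplification of a small probability by independent subtrees, are found in McDiarmid \cite{mcdiarmid}.

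Section~\ref{secres} contains the statement. Section~\ref{secprel} gives two preliminary lemmas and the recursion, and Section~\ref{secheights} proves the theorem. Section~\ref{secexpl} comments on where the phase transition enters.

\section{Formulation of the main result}\label{secres}

Our only assumption is that $\rho$ is not almost surely a Dirac mass. Sums and products over individuals always run over those of positive mass. For $t>1$, put
$$
\LL(t):=\EE\Big[\sum_i\rho_i^t\Big]\in(0,1)
\quad\textrm{and}\quad
\varphi(t):=\ln\LL(t)-t\,\frac{\LL'(t)}{\LL(t)}.
$$
Since $\sum_i\rho_i=1$ and $p^{t-1}|\ln p|^m$ is bounded for $p\in(0,1]$, we have
\begin{equation}\label{moments}
\EE\Big[\sum_i\rho_i^t\,|\ln\rho_i|^m\Big]<\infty
\quad\textrm{for all } t>1,\ m\geq0,
\end{equation}
so $\LL$ is smooth on $(1,\infty)$. By H\"older's inequality $\ln\LL$ is convex, whence $\varphi'(t)=-t(\ln\LL)''(t)\leq0$. Moreover $\varphi(1+)=\EE[\sum_i\rho_i\ln(1/\rho_i)]\in(0,\infty]$. Thus
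$$
\theta^*:=\sup\{t>1:\varphi(t)>0\}\in(1,\infty],
$$
and $\varphi>0$ on $(1,\theta^*)$. If $\theta^*$ is finite, then $\varphi(\theta^*)=0$, and we set
$$
C^*:=-\frac{\LL(\theta^*)}{\LL'(\theta^*)}=-\frac{\theta^*}{\ln\LL(\theta^*)}.
$$

\begin{theorem}\label{main}
For an integer $j\geq2$, let $C_j:=-j/\ln\LL(j)$ if $j<\theta^*$, and $C_j:=C^*$ if $j\geq\theta^*$. There is a constant $K$, depending only on $j$ and the law of $\rho$, such that almost surely
$$
|H_{n,j}-C_j\ln n|\leq K\ln\ln n\quad\textrm{for all large } n.
$$
In particular, $H_{n,j}\sim C_j\ln n$ a.s.
\end{theorem}

This contains all the assertions of Theorem~1 of \cite{joseph}. There, the law of $\rho$ is also assumed to be non-geometric. Further, for $j\geq\theta^*$, the two-sided error bound is stated under the hypothesis that $\EE[\sum_i\rho_i^{-\delta}]$ and $\EE[N^{1+\delta}]$ are finite for some $\delta>0$, where
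$$
N:=\#\{i:\rho_i>0\}.
$$
Remark~1 of \cite{joseph} allows $\EE[N^2]<\infty$ instead. Both conditions fail for the Poisson--Dirichlet law $\mathrm{PD}(1)$, which has $N=\infty$. In that example $\LL(t)=1/t$ and $\theta^*=e$ (see \cite{bertoin}), so Theorem~\ref{main} holds with $C_2=2/\ln2$ and $C_j=e$ for $j\geq3$.

\begin{remark}\rm
We do not optimize $K$; the intermediate propositions of \cite{joseph} give explicit values under their hypotheses. The results of that paper on saturation levels and on thresholds $j=n^\alpha$ are not considered here.
\end{remark}

From now on $j$ is fixed, and we write
$$
\theta:=\min(j,\theta^*)>1,\qquad \lambda:=\LL(\theta),\qquad C:=C_j,\qquad r:=\frac j\theta-1\geq0.
$$
In both phases, $\lambda=e^{-\theta/C}$.

\section{Preliminaries}\label{secprel}

\subsection{A random walk and a branching process}

The weights $w_i:=\rho_i^\theta/\lambda$ satisfy $\EE[\sum_iw_i]=1$. We may therefore define the law of a real random variable $X$ by
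\begin{equation}\label{step}
\EE[f(X)]=\EE\Big[\sum_iw_i\,f(-\ln w_i)\Big]\quad\textrm{for measurable } f\geq0.
\end{equation}
By (\ref{moments}), $X$ has moments of all orders, and $\EE[X]=\ln\lambda-\theta\LL'(\theta)/\lambda=\varphi(\theta)$. Let $S_0:=0$ and $S_k:=X_1+\dots+X_k$, where the steps are independent copies of $X$, and let
$$
A_k:=\{S_1\geq0,\dots,S_k\geq0\}.
$$

\begin{lemma}\label{lemwalk}
For all large $k$, we have $\EE[e^{-rS_k}\mathbf 1_{A_k}]\geq k^{-2}$.
\end{lemma}

\begin{proof}
Suppose that $S_k\geq0$, and let $\tau<k$ be an index at which $S_0,\dots,S_k$ is minimal. The cyclically shifted steps $X_{\tau+1},\dots,X_k,X_1,\dots,X_\tau$ have partial sums of the form $S_m-S_\tau$ or $S_k+S_m-S_\tau$, and these are all nonnegative. Each of the $k$ cyclic shifts preserves both $S_k$ and the joint law of the steps. Summing over the shifts gives
$$
k\,\EE\big[e^{-rS_k}\mathbf 1_{A_k}\big]\geq\EE\big[e^{-rS_k}\mathbf 1_{S_k\geq0}\big].
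$$
It remains to see that the right-hand side is at least $1/k$ for large $k$.

If $j<\theta^*$, then $r=0$ and $\EE[X]>0$, so it tends to $1$. If $j\geq\theta^*$, then $\EE[X]=0$, and we may assume that $\sigma^2:=\EE[X^2]>0$, since otherwise $S_k=0$. The Berry--Esseen inequality \cite[Section~XVI.5]{feller} states that
$$
\sup_{y\in\mathbb R}\Big|\PP(S_k\leq y)-\Phi\Big(\frac y{\sigma\sqrt k}\Big)\Big|\leq\frac D{\sqrt k},
\qquad D:=\frac{3\,\EE[|X|^3]}{\sigma^3},
$$
where $\Phi$ is the standard normal distribution function. With $b:=(2D+2)\sigma\sqrt{2\pi}$, it yields $\PP(0<S_k\leq b)\geq k^{-1/2}$ for large $k$. The right-hand side is then at least $e^{-rb}k^{-1/2}$.
\end{proof}

We also need a supply of boxes which are not too small. Any exponential rates will do.

\begin{lemma}\label{lemboxes}
There are constants $\varepsilon\in(0,1)$ and $\beta>1$ such that almost surely, for all large $d$, the following event holds:
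$$
E_d:=\{\textrm{at least $\beta^d$ boxes of generation $d$ have mass at least $\varepsilon^d$}\}.
$$
\end{lemma}

\begin{proof}
We have $N\geq1$ and $\PP(N\geq2)>0$. By monotone convergence, there is $\eta\in(0,1)$ with $\mu:=\EE[\#\{i:\rho_i\geq\eta\}]>1$. For a box $u$, let $Y_d(u)$ count the boxes $d$ generations below $u$ which are reached through mass ratios all at least $\eta$. This is a Galton--Watson process whose offspring number has mean $\mu>1$ and is at most $1/\eta$. Hence $Y_d(u)/\mu^d$ converges a.s.\ and in $L^2$ to a limit of mean $1$ \cite[Section~I.6]{an}. Call $u$ \emph{fertile} if this limit is positive.

The probability $q$ that no box is fertile is less than $1$. Considering the $N$ independent subtrees of the root gives $q\leq\EE[q^N]$. As $\EE[s^N]<s$ for $0<s<1$, we must have $q=0$. So almost surely there is a fertile box $u$. It provides $Y_{d-|u|}(u)$ boxes of generation $d$ with mass at least $p_u\eta^d$, and we may take $\varepsilon:=\eta/2$ and $\beta:=\sqrt\mu$.
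\end{proof}

\subsection{Poissonization}

Let $(\mathcal P_x)_{x\geq0}$ be a Poisson process of rate $1$, independent of the boxes and the balls. Put
$$
\HH(x):=H_{\mathcal P_x,j}\quad\textrm{and}\quad h_k(x):=\PP(\HH(x)>k).
$$
Both are nondecreasing in $x$. Since $\mathcal P_x/x\to1$ a.s., we have almost surely
\begin{equation}\label{depoisson}
\HH(n/2)\leq H_{n,j}\leq\HH(2n)\quad\textrm{for all large } n.
\end{equation}

The boxes being nested, $h_k(x)$ is the probability that some box of generation $k$ contains at least $j$ of the first $\mathcal P_x$ balls. In particular $h_0(x)=\PP(\mathcal P_x\geq j)$, which lies between $\PP(\mathcal P_x=j)$ and $\EE\big[\binom{\mathcal P_x}{j}\big]=x^j/j!$. As $\theta\leq j$, we get
\begin{equation}\label{initial}
e^{-x}\frac{x^j}{j!}\leq h_0(x)\leq\min(1,x^j)\leq x^\theta.
\end{equation}

Let $\mathcal F_d:=\sigma(p_u:|u|\leq d)$. Given $\mathcal F_d$, the boxes $u$ of generation $d$ receive independent Poisson numbers of balls with means $xp_u$, and they are the roots of independent copies of the cascade. Therefore
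\begin{equation}\label{product}
\PP\big(\HH(x)\leq d+k\,\big|\,\mathcal F_d\big)=\prod_{|u|=d}\big(1-h_k(xp_u)\big).
\end{equation}
For $d=1$, taking expectations gives the recursion
\begin{equation}\label{recursion}
h_{k+1}(x)=\EE\Big[1-\prod_i\big(1-h_k(x\rho_i)\big)\Big].
\end{equation}
We shall use it together with the following inequalities, valid for numbers $a_i\in[0,1]$ with finite sum $a$:
\begin{equation}\label{sandwich}
\frac a{1+a}\leq1-\prod_i(1-a_i)\leq a.
\end{equation}
The second is the union bound. The first holds because $\prod_i(1-a_i)\leq e^{-a}\leq1/(1+a)$.

\section{Study of the heights}\label{secheights}

Theorem~\ref{main} follows from Propositions~\ref{propup} and~\ref{proplow} below.

\subsection{Upper bound}

\begin{prop}\label{propup}
Almost surely, $H_{n,j}\leq\lceil C\ln n+2C\ln\ln n\rceil$ for all large $n$.
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{upper}
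h_k(x)\leq x^\theta\lambda^k\quad\textrm{for all } k\geq0,\ x>0.
\end{equation}
For $k=0$ this is (\ref{initial}). If it holds for $k$, then (\ref{recursion}) and (\ref{sandwich}) give $h_{k+1}(x)\leq\EE[\sum_i(x\rho_i)^\theta\lambda^k]=x^\theta\lambda^{k+1}$.

In particular $h_k(e^{k/C}/k)\leq k^{-\theta}$, which is summable. By the Borel--Cantelli lemma, almost surely $\HH(e^{k/C}/k)\leq k$ for all large $k$. For $k=\lceil C\ln n+2C\ln\ln n\rceil$ and $n$ large, we have $e^{k/C}/k\geq n(\ln n)^2/k\geq2n$, so $H_{n,j}\leq k$ by (\ref{depoisson}).
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{proplow}
There is a constant $B$ such that almost surely, for all large $n$,
$$
H_{n,j}>C\ln n-(B+1)C\ln\ln n.
$$
\end{prop}

We first show that with about $e^{k/C}$ balls, the probability that the height exceeds $k$ is at least a negative power of $k$.

\begin{lemma}\label{lemkey}
For all large $k$, we have $h_k(e^{k/C})\geq k^{-j-2}$.
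\end{lemma}

\begin{proof}
Since $\sum_i\rho_i^\theta\leq1$, the upper bound (\ref{upper}) gives the deterministic estimate $\sum_ih_k(x\rho_i)\leq x^\theta\lambda^k$. So (\ref{recursion}) and the first inequality in (\ref{sandwich}) yield a reverse union bound:
\begin{equation}\label{reverse}
h_{k+1}(x)\geq\frac1{1+x^\theta\lambda^k}\;\EE\Big[\sum_ih_k(x\rho_i)\Big].
\end{equation}

To iterate this linear inequality, put $g_k(s):=e^sh_k(e^{k/C-s/\theta})$ for $s\in\mathbb R$. Take $x=e^{(k+1)/C-s/\theta}$. Then $x^\theta\lambda^k=e^{-s}/\lambda$. Since $\rho_ie^{1/C}=w_i^{1/\theta}$, we also have $e^sh_k(x\rho_i)=w_i\,g_k(s-\ln w_i)$. In view of (\ref{step}), inequality (\ref{reverse}) becomes
$$
g_{k+1}(s)\geq\frac{\EE[g_k(s+X)]}{1+e^{-s}/\lambda}.
$$
By induction, for all $k\geq1$ and $s\in\mathbb R$,
$$
g_k(s)\geq\EE\Big[g_0(s+S_k)\prod_{m=0}^{k-1}\frac1{1+e^{-s-S_m}/\lambda}\Big].
$$

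Choose $s=\ln k$ and restrict the expectation to $A_k$. On this event the product is at least $(1+1/(k\lambda))^{-k}\geq e^{-1/\lambda}$. Moreover, (\ref{initial}) gives $g_0(y)\geq e^{-ry}/(e\,j!)$ for $y\geq0$. With $c:=e^{-1-1/\lambda}/j!$, the monotonicity of $h_k$ and Lemma~\ref{lemwalk} now give, for large $k$,
$$
h_k(e^{k/C})\geq\frac{g_k(\ln k)}k\geq c\,k^{-r-1}\,\EE\big[e^{-rS_k}\mathbf 1_{A_k}\big]\geq c\,k^{-r-3}.
$$
This suffices, because $r+3=j/\theta+2<j+2$.
\end{proof}

Lemma~\ref{lemboxes} lets us make $k^{j+3}$ independent attempts, at the price of multiplying the number of balls by a power of $k$.

\medskip
\begin{proof}[Proof of Proposition~\ref{proplow}]
Let $\varepsilon$ and $\beta$ be as in Lemma~\ref{lemboxes}, and put $d_k:=\lceil(j+3)\ln k/\ln\beta\rceil$. Choose $B$ such that $\varepsilon^{d_k}\geq k^{-B}$ for all $k\geq2$, and put $x_k:=k^Be^{k/C}$. On the event $E_{d_k}\in\mathcal F_{d_k}$, at least $k^{j+3}$ boxes $u$ of generation $d_k$ satisfy $x_kp_u\geq e^{k/C}$. By (\ref{product}) and Lemma~\ref{lemkey}, for large $k$,
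$$
\PP\big(\{\HH(x_k)\leq d_k+k\}\cap E_{d_k}\big)\leq\big(1-k^{-j-2}\big)^{k^{j+3}}\leq e^{-k}.
$$
The Borel--Cantelli lemma and Lemma~\ref{lemboxes} show that almost surely $\HH(x_k)>k$ for all large $k$. For $k=\lfloor C\ln n-(B+1)C\ln\ln n\rfloor$ and $n$ large, we have $x_k\leq k^Bn(\ln n)^{-B-1}\leq n/2$, so $H_{n,j}\geq k+1$ by (\ref{depoisson}).
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{The origin of the phase transition}\label{secexpl}

We end with an informal comment. The bound $h_k(x)\leq x^t\LL(t)^k$ holds for every exponent $t\in(1,j]$. Larger exponents are excluded because $h_0(x)\sim x^j/j!$ near $0$. If one tries to reverse this bound as in Lemma~\ref{lemkey}, one meets a random walk with drift $\varphi(t)$ and pays two prices. The walk must stay nonnegative, which is exponentially unlikely when $\varphi(t)<0$. It also carries the final weight $e^{-(j/t-1)S_k}$, which is exponentially small when $t<j$ and $\varphi(t)>0$. The choice $t=\min(j,\theta^*)$ avoids both losses, and the phase transition is the switch between the two terms of this minimum. In the proof, the two phases are distinguished only in the last paragraph of Lemma~\ref{lemwalk}.

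The same mechanism selects the speed of a Fisher--KPP front. The speed is set by the tail of the initial condition until that tail becomes too steep, and no longer depends on it afterwards. Derrida and Spohn \cite{ds} explained the freezing of directed polymers on trees in this way; see also Webb \cite{webb} for the discrete-time recursion.

\begin{thebibliography}{99}

\bibitem{aidekonshi} E.~A\"{\i}d\'ekon and Z.~Shi. Weak convergence for the minimal position in a branching random walk: a simple proof. \emph{Period. Math. Hungar.} 61 (2010), 43--54.

\bibitem{an} K.~B.~Athreya and P.~E.~Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem{bertoin} J.~Bertoin. Asymptotic regimes for the occupancy scheme of multiplicative cascades. \emph{Stochastic Process. Appl.} 118 (2008), 1586--1605.

\bibitem{biggins} J.~D.~Biggins. Uniform convergence of martingales in the branching random walk. \emph{Ann. Probab.} 20 (1992), 137--151.

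\bibitem{businger} S.~Businger. Asymptotics of the occupancy scheme in a random environment and its applications to tries. arXiv:1609.03172, 2016.

\bibitem{cms} Y.~R.~Chorbadzhiyska, M.~Minchev and M.~Savov. Asymptotics for beta-splitting trees via homogeneous fragmentations and meromorphic potential theory. arXiv:2608.18320, 2026.

\bibitem{ds} B.~Derrida and H.~Spohn. Polymers on disordered trees, spin glasses, and traveling waves. \emph{J. Statist. Phys.} 51 (1988), 817--840.

\bibitem{dl} R.~Durrett and T.~M.~Liggett. Fixed points of the smoothing transformation. \emph{Z. Wahrsch. Verw. Gebiete} 64 (1983), 275--301.

\bibitem{feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition. Wiley, 1971.

\bibitem{hnrr} F.~Hamel, J.~Nolen, J.-M.~Roquejoffre and L.~Ryzhik. A short proof of the logarithmic Bramson correction in Fisher--KPP equations. \emph{Netw. Heterog. Media} 8 (2013), 275--289.

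\bibitem{hushi} Y.~Hu and Z.~Shi. Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. \emph{Ann. Probab.} 37 (2009), 742--789.

\bibitem{iksanovmallein} A.~Iksanov and B.~Mallein. Late levels of nested occupancy scheme in random environment. arXiv:2106.04843, 2021.

\bibitem{joseph} A.~Joseph. A phase transition for the heights of a fragmentation tree. arXiv:0905.3545, 2009.

\bibitem{ma} H.~Ma. Extremal separation times and clade-count dynamics in fragmentation trees: a freezing transition. arXiv:2609.14325, 2026.

\bibitem{mallein} B.~Mallein. Asymptotic of the maximal displacement in a branching random walk. \emph{Grad. J. Math.} 1 (2016), 92--104.

\bibitem{mcdiarmid} C.~McDiarmid. Minimal positions in a branching random walk. \emph{Ann. Appl. Probab.} 5 (1995), 128--139.

\bibitem{spitzer} F.~Spitzer. A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.} 82 (1956), 323--339.

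\bibitem{webb} C.~Webb. Exact asymptotics of the freezing transition of a logarithmically correlated random energy model. arXiv:1105.2444, 2011.

\end{thebibliography}

\end{document}
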